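\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GQ}{\Gal(\Qbar/\Q)}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Non-Gorenstein Hecke algebras attached to binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof, which can be checked by hand, of Kilford's
theorem that the Hecke algebras of levels 431, 503 and 2089 are not
Gorenstein.

Let $q$ be an odd prime. Write $\T=\T_q$ for the ring generated by the
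operators $T_p$ ($p\neq q$) and $U_q$ on $S_2(\Gamma_0(q))$, and $J$ for the
Jacobian of $X_0(q)$. The ring $\T$ acts on $J$, and is free over $\Z$ of rank
$g=\dim J$. A maximal ideal $\m$ of $\T$ is \emph{non-Eisenstein} if its
Galois representation $\rho_\m:\GQ\to\GL_2(\T/\m)$ is absolutely irreducible.
Such an ideal satisfies \emph{multiplicity one} if $J[\m]$ has dimension~2
over $\T/\m$.

By theorems of Mazur~\cite{mazur}, Gross~\cite{gross},
Edixhoven~\cite{edixhoven} and Buzzard~\cite{buzzard}, a non-Eisenstein $\m$
satisfies multiplicity one, and $\T_\m$ is Gorenstein, except possibly when
$2\in\m$ and $\rho_\m$ is unramified at~2 with scalar Frobenius.
Kilford~\cite{kilford} found that exceptions do occur.

\begin{thm}[Kilford]\label{main}
For $q=431$, $503$ and $2089$, the ring $\T_q$ has a non-Eisenstein maximal
ideal $\m$, with residue field $\F_2$, at which both the Gorenstein property
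and multiplicity one fail.
\end{thm}

Kilford's proof is a machine computation. At levels 431 and 503 he determines
the completion of $\T_\m$ from the Fourier coefficients up to the Sturm bound.
At level 2089, following a suggestion of Stein, he computes the intersection
of two elliptic curves inside~$J$. Kilford and Wiese~\cite{kilford-wiese}
later computed many more examples.

The closest conceptual proof is Wiese's. He shows in~\cite{wiese},
Corollaries~4.2 and~4.4, that both properties fail whenever Frobenius at~2 is
scalar and $\rho_\m$ comes from a Katz form of weight one. This uses Gross's
results on the ordinary 2-divisible group of the Jacobian, a comparison of
$T_2$ with Frobenius, the theorem of Boston, Lenstra and Ribet, and
Edixhoven's description of weight one forms inside weight two. To reach
Theorem~\ref{main} one must then construct the weight one forms, which is done
in~\cite{wiese-dihedral}; the hard case is that of a totally real $\rho_\m$,
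as at level~2089. In the analogous situation in odd characteristic, Calegari
and Geraghty~\cite{calegari-geraghty} prove by patching that the multiplicity
is exactly two.

Our argument is less general than Wiese's, but it avoids all of these steps,
and it computes no space of modular forms. Two solutions of a cubic equation
$F(u,v)=16$ give two elliptic curves of conductor $q$ with the same
2-torsion. Each curve has a point of order~2 which reduces to zero modulo~2.
The images of these points in $J$ are distinct, because they are defined over
different conjugates of a cubic field. Read modulo~4, they become two tangent
vectors to $J$, and hence two independent elements of the socle of
$\T_\m/2\T_\m$. For each level, the numerical input is one cubic form and two
pairs of integers.

The one deep result that we quote is the modularity of these curves, which is
also the starting point of~\cite{kilford}. We use it in the following form
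(Wiles~\cite{wiles}, Taylor--Wiles~\cite{taylor-wiles}).
\begin{quote}
If $E/\Q$ is an elliptic curve of prime conductor $q$, then there are a ring
homomorphism $\lambda:\T\to\Z$, with $\lambda(T_p)=p+1-\#E(\F_p)$ for
$p\neq q$ and $\lambda(U_q)=\pm1$, and a non-zero homomorphism
$\varphi:E\to J$ over~$\Q$, such that $t\circ\varphi=\lambda(t)\varphi$ for
all $t\in\T$.
\end{quote}

Several of the ideas have earlier sources. Comparing two congruent elliptic
curves inside $J$ is Stein's suggestion, from Section~4 of~\cite{kilford}.
Lemma~\ref{tangent} below is an elementary substitute for the known
identification of the connected part of $J[2]_\m$ with $\T_\m/2\T_\m$ at an
ordinary~$\m$. For this see Proposition~2.2 of~\cite{wiese}, where Buzzard is
credited; the proof of Theorem~3.1 there also passes from torsion points to
tangent vectors. It is well known that multiplicity one at~2 is bound up with
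the uniqueness of finite flat models over $\Z_2$; see for instance Section~3
of Calegari--Emerton~\cite{calegari-emerton}. Finally, the passage from cubic
Thue equations to elliptic curves is classical, and is used systematically by
Bennett, Gherga and Rechnitzer~\cite{bgr}. What we add is the observation that
the class of $(u,v)$ modulo~2 tells us which 2-torsion point reduces to zero,
so that two incongruent solutions already force the Gorenstein property to
fail.

\section{$\T_q/2\T_q$}

Since $q$ is odd, $X_0(q)$ and $J$ have good reduction at~2. Let $W$ be the
$\T$-module of those points of $J(\Q_2)$ which are killed by~2 and reduce to
zero in $J(\F_2)$.

\begin{lemma}\label{tangent}
There is an injective homomorphism of $\T$-modules $W\to\T/2\T$.
\end{lemma}

Extend $J$, with its action of $\T$, to an abelian scheme over $\Z_2$, and
choose formal parameters $x=(x_1,\dots,x_g)$ along the zero section. They
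identify the tangent space $L$ with $\Z_2^g$, and the kernel of reduction in
$J(\Q_2)$ with the set~$2L$. The group law and the Hecke operators are given
by power series over $\Z_2$ with no constant terms, and the linear terms are
the addition and the Hecke action on~$L$. On $2L$ all higher terms are
divisible by~4. Therefore
$$
W\longrightarrow L/2L,\qquad P\longmapsto \tfrac12\,x(P) \bmod 2L
$$
is a homomorphism of $\T$-modules. If a point $P\neq0$ were in its kernel,
then $x(P)$ would lie in $2^kL$ but not in $2^{k+1}L$, for some $k\geq2$. Now
$x(2P)\equiv 2x(P)$ modulo $2^{2k}L$, and $2k\geq k+2$, so we would have
$2P\neq0$. Hence the map is injective.

It remains to see that $L/2L\cong\T/2\T$. This is a standard fact
(see \cite{mazur}, Section~II.9, and~\cite{parent}, Theorem~4.2), whose proof
we recall. The dual of $L/2L$ is $H^0(X_0(q)_{\F_2},\Omega^1)$, so the first
Fourier coefficient $a_1$ at the cusp $\infty$ is an element of $L/2L$. Every
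differential $\omega$ in this space lifts to characteristic zero, so the usual
formula $a_1(T_n\omega)=a_n(\omega)$ holds for all $n\geq1$. Thus a
differential orthogonal to $\T a_1$ has zero expansion at $\infty$, and
vanishes because the curve is smooth and connected. So $t\mapsto ta_1$ maps
$\T/2\T$ onto $L/2L$. Both spaces have dimension $g$, so this is an
isomorphism.\done

\section{$\T_{431}$, $\T_{503}$ and $\T_{2089}$}

\begin{thm}\label{criterion}
Let $q$ be an odd prime, and let $F\in\Z[u,v]$ be an irreducible cubic form of
discriminant $\pm q$. Suppose that $F(u,v)=16$ has two solutions in coprime
integers which are not congruent modulo~$2$. Then the conclusion of
Theorem~\ref{main} holds for~$\T_q$.
\end{thm}

We first check that this contains Theorem~\ref{main}. The discriminant of
$au^3+bu^2v+cuv^2+dv^3$ is $b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd$, and we take
the following forms.
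$$
\begin{array}{c|r|c}
F & \text{discriminant} & \text{solutions of }F=16\\ \hline
\rule{0pt}{2.6ex}
2u^3+u^2v+3uv^2+2v^3  & -431 & (2,-1),\ (-3,5)\\
2u^3-u^2v-uv^2-2v^3   & -503 & (1,-2),\ (7,5)\\
2u^3+3u^2v-5uv^2-4v^3 & 2089 & (3,-1),\ (3,2)
\end{array}
$$
None of them has a zero in $\PP^1(\F_3)$, so all three are irreducible.

We now prove Theorem~\ref{criterion}. Fix an embedding
$\Qbar\subset\Qbar_2$. As $F$ is irreducible and $\pm q$ is not a square,
$\GQ$ acts on the three zeros of $F$ in $\PP^1(\Qbar)$ through the full
symmetric group $S_3$. In particular, different zeros have different
stabilisers. To each coprime solution $(u,v)$ of $F(u,v)=16$ we shall attach
an elliptic curve, a maximal ideal and a point of~$W$.

\medskip\noindent\emph{The curve.}
Choose integers $r,s$ with $us-vr=\pm1$, and write
$$
G(z)=F(uz+r,\,vz+s)=16z^3+Bz^2+Cz+D.
$$
The discriminant is invariant under $\GL_2(\Z)$, so
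\begin{equation}\label{disc}
B^2C^2-64C^3-4B^3D-6912D^2+288BCD=\pm q.
\end{equation}
Hence $B$ is odd. Replacing $(r,s)$ by $(-r,-s)$ if necessary, we may assume
that $B\equiv1\pmod4$. Define
$$
E:\quad y^2+xy=x^3+\frac{B-1}{4}\,x^2+Cx+4D.
$$
This equation has $b_2=B$, $b_4=2C$, $b_6=16D$ and $b_8=4BD-C^2$, so its
discriminant is the left side of~\eqref{disc}. Thus $E$ has good reduction
away from~$q$. Its reduction at $q$ is multiplicative, since $q^2$ does not
divide the discriminant, so its conductor is~$q$.

The substitution $x=4z$, $2y+x=4w$ turns the equation into $w^2=G(z)$.
Therefore
\begin{equation}\label{bijection}
(z,0)\longmapsto(uz+r:vz+s)
\end{equation}
is a Galois-equivariant bijection from the points of order~2 on $E$ to the
zeros of~$F$. It follows that the Galois module $E[2]$ depends, up to
isomorphism, only on $F$. It is absolutely irreducible, because the image of
Galois is all of $\GL_2(\F_2)\cong S_3$.

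\medskip\noindent\emph{The ideal.}
Take $\lambda$ and $\varphi$ as in the Introduction, and let $\m$ be the
kernel of $\lambda$ modulo~2. For $p\nmid 2q$, the class of $\lambda(T_p)$
modulo~2 is the trace of Frobenius on $E[2]$. The number $\lambda(U_q)=\pm1$
is odd. So is $\lambda(T_2)=3-\#E(\F_2)$, because $(x,y)=(0,0)$ has order~2 in
$E(\F_2)$. Hence $\m$ depends only on $F$, and not on $(u,v)$. Its residue
field is $\F_2$, and it is non-Eisenstein since $\rho_\m\cong E[2]$.

\medskip\noindent\emph{The point.}
As $B$ is odd, the Newton polygon of $G$ shows that it has a root
$z_0\in\Q_2$ of valuation~$-4$. Let $P\in E(\Q_2)$ be the corresponding point
of order~2. Its $x$-coordinate $4z_0$ is not integral, so $P$ reduces to zero.
Under~\eqref{bijection} it goes to the zero
$$
\theta=(u+r/z_0:v+s/z_0)\in\PP^1(\Q_2)
$$
of $F$, which reduces to $(u:v)$ in $\PP^1(\F_2)$.

Divide $\varphi$ by the largest possible power of~2 in the finitely generated
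free abelian group $\Hom_\Q(E,J)$. It still satisfies
$t\circ\varphi=\lambda(t)\varphi$, and it no longer kills $E[2]$. Since $E[2]$
is irreducible, $\varphi$ is now injective on $E[2]$. So the point
$Q=\varphi(P)$ is non-zero, is killed by $\m$, and has the same stabiliser in
$\GQ$ as~$\theta$. It lies in $W$, because $\varphi$ extends to the abelian
schemes over~$\Z_2$.

\medskip\noindent\emph{The Gorenstein property.}
Apply this construction to the two given solutions. The resulting zeros
$\theta$ and $\theta'$ have different reductions modulo~2, so they are
distinct and have different stabilisers. The resulting points $Q$ and $Q'$ are
therefore distinct non-zero elements of the $\F_2$-vector space $W[\m]$. By
Lemma~\ref{tangent},
\begin{equation}\label{socle}
\dim_{\F_2}(\T/2\T)[\m]\geq2.
\end{equation}
This space is the socle of the Artinian local ring $\T_\m/2\T_\m$. If $\T_\m$
were Gorenstein, then so would be its quotient by the non-zero-divisor~2, and
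the socle would have dimension one (\cite{bruns-herzog}, 3.1.19 and 3.2.10).
So $\T_\m$ is not Gorenstein.

\medskip\noindent\emph{Multiplicity one.}
Its failure follows by a standard argument (\cite{mazur}, Lemma~II.15.1),
which we include for completeness. Put $H=H_1(X_0(q),\Z)$, so that
$J[2]=H/2H$. At prime level the Hecke operators are self-adjoint for the
intersection pairing, so $H/\m H$ is dual to $J[\m]$. Suppose that $J[\m]$ has
dimension~2. Nakayama's lemma gives a surjection $\T_\m^2\to H_\m$, and this
is an isomorphism because $H\otimes\Q$ is free of rank~2 over $\T\otimes\Q$.
Then $J[\m]$ is the sum of two copies of $(\T/2\T)[\m]$, and has dimension at
least~4 by~\eqref{socle}. This contradiction completes the proof of
Theorems~\ref{criterion} and~\ref{main}.\done

To illustrate, take $q=431$, with $(r,s)=(1,-1)$ for the first solution and
$(r,s)=(-2,3)$ for the second. The two curves are
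$$
y^2+xy=x^3+6x^2+13x+8\quad\text{and}\quad y^2+xy=x^3+2x^2-7x-16.
$$
Up to translations of $x$ and $y$, these are the curves $E_1$ and $E_2$
of~\cite{kilford}.

\section{Other examples}

The two solutions required by Theorem~\ref{criterion} can be built into the
form. Indeed,
$$
F_{b,c}=16u^3+bu^2v+cuv^2+16v^3
$$
takes the value 16 at $(1,0)$ and at $(0,1)$, and its discriminant is
$$
\Delta(b,c)=b^2c^2-64(b^3+c^3)+4608\,bc-1769472.
$$
So $\T_q$ fails to be Gorenstein whenever $F_{b,c}$ is irreducible and
$q=|\Delta(b,c)|$ is an odd prime. For example, $F_{47,49}$ has no zero in
$\PP^1(\F_3)$, and $\Delta(47,49)=-27647$. Since 27647 is prime,
$\T_{27647}$ is not Gorenstein.

Kilford asks in~\cite{kilford} whether the Gorenstein property fails at
infinitely many prime levels. We do not settle this, but it would follow from
a positive answer to a question in which modular forms do not appear.

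\begin{question}
Does $|\Delta(b,c)|$ take infinitely many prime values as $(b,c)$ runs over
the pairs of integers for which $F_{b,c}$ is irreducible?
\end{question}

\end{document}
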